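\documentclass{scrartcl}

\usepackage[top=2.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\bm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1 \rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{\raggedright Optimal error bounds in the mean-field equations for Ising ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

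\minisec{Abstract} We determine, up to absolute constants, the worst-case error in the mean-field equations of a finite Ising ferromagnet, given its largest coupling, its largest total coupling at a site, and its smallest external field. This sharpens a theorem of Brennecke and von Soosten. The main ingredients are a converse of Thompson's inequality and a bound on the covariance matrix that holds on every graph and at every temperature. Three applications concern the distance to the solution of the mean-field equations, regular interactions, and the weakest field that selects the positive state.
\bigskip

\section{Introduction}
Consider $N$ spins $\sigma \in \{-1,1\}^N$ with energy
\[ H(\sigma) = -\frac12 \sum_{ij} J_{ij}\sigma_i\sigma_j - \sum_i h_i\sigma_i, \qquad J_{ij} = J_{ji} \ge 0, \quad J_{ii} = 0, \]
and write $\mean{f} = Z^{-1}\sum_\sigma f(\sigma)e^{-H(\sigma)}$ for the normalized Gibbs average. The magnetizations $m_i = \mean{\sigma_i}$ obey the exact identity $m_i = \mean{\tanh(h_i + X_i)}$, where $X_i = \sum_j J_{ij}\sigma_j$. Mean-field theory ignores the fluctuations of $X_i$ and predicts that
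\begin{equation}\label{eq:mf} \bm = \tanh(\bh + \bJ\bm), \end{equation}
with $\bm = (m_i)$, $\bh = (h_i)$, $\bJ = (J_{ij})$, and $\tanh$ acting on each entry.

For the Curie-Weiss model, in which all couplings equal $\beta/N$, the validity of~\eqref{eq:mf} as $N \to \infty$ is classical~\cite[Ch.\,2]{FV}. Brennecke and von Soosten~\cite{BvS} treated arbitrary interactions. In terms of
\[ \hat\bh = \min_i h_i, \qquad \|\bJ\|_{1,\infty} = \max_{ij} J_{ij}, \qquad \|\bJ\|_{\infty,\infty} = \max_i \sum_j J_{ij}, \]
they proved for $\bh > 0$ that
\begin{equation}\label{eq:bvs} \|\bm - \tanh(\bh + \bJ\bm)\|_\infty \le \frac{\|\bJ\|_{1,\infty}}{\hat\bh}\left(3 + \|\bJ\|_{\infty,\infty} + \log\left(1 + \frac{\|\bJ\|_{\infty,\infty}}{\hat\bh}\right)\right). \end{equation}
Our aim is to find the best possible bound in these three quantities. We say that a system has \emph{type} $(\eps,\beta,h)$ if $\|\bJ\|_{1,\infty} \le \eps$, $\|\bJ\|_{\infty,\infty} \le \beta$, and $\hat\bh \ge h$. Nothing is lost by taking $\eps \le \beta$. Let $\cE(\eps,\beta,h)$ be the supremum of $\|\bm - \tanh(\bh + \bJ\bm)\|_\infty$ over all $N$ and all systems of this type.

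\begin{theorem}\label{thm:main} There are absolute constants $c, C > 0$ such that
\[ c\,\Phi(\eps,\beta,h) \le \cE(\eps,\beta,h) \le C\,\Phi(\eps,\beta,h) \]
for all $0 < \eps \le \beta$ and $h > 0$, where
\[ \Phi(\eps,\beta,h) = \min\left\{1,\ \frac{\eps}{h},\ \beta\left(\frac{\eps}{h^{2/3}} + \frac{\eps^2}{h^2}\right),\ \frac{\beta\eps}{(1-\beta)_+},\ \sqrt{\eps} + (\beta-1)_+\right\} \]
if $h \le 1$, and $\Phi(\eps,\beta,h) = \min\{1,\eps\}\min\{1,\beta\}\,e^{-4h}$ if $h > 1$.
\end{theorem}

The fourth entry of the minimum is read as $+\infty$ when $\beta \ge 1$. In the usual mean-field setting, where $\beta$ is bounded and $\eps$ is of order $N^{-1}$, the theorem replaces the rate $N^{-1}h^{-1}\log(1/h)$ of~\eqref{eq:bvs} for small $h$ by
\[ N^{-1}h^{-2/3} + N^{-2}h^{-2}. \]
The first term comes from critical fluctuations and the second from the coexistence of two phases. At the crossover $h = N^{-3/4}$, the error is $N^{-1/2}$ instead of $N^{-1/4}\log N$. The entry $\eps/h$ shows that no bound on $\|\bJ\|_{\infty,\infty}$ is needed at all, and for this entry we can also give the optimal constant.

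\begin{theorem}\label{thm:sandwich} Let $\bh > 0$ and $\delta = \|\bJ\|_{1,\infty}/\hat\bh$. Then, for every $i$,
\begin{equation}\label{eq:sandwich} \tanh\left(h_i + \frac{(\bJ\bm)_i}{1 + \delta m_i}\right) \le m_i \le \tanh\bigl(h_i + (\bJ\bm)_i\bigr). \end{equation}
Moreover,
\[ \|\bm - \tanh(\bh + \bJ\bm)\|_\infty \le c_*\delta, \qquad c_* = \max_{y \ge 0}\frac{y\tanh y}{\cosh^2 y} \approx 0.32, \]
and $c_*$ cannot be replaced by a smaller constant.
\end{theorem}

In~\cite{BvS}, the matrix $\bJ$ may have a diagonal. This does not affect $\bm$ and changes the error by at most $\|\bJ\|_{1,\infty}/\cosh^2\hat\bh \le \delta/2$. So the whole bracket in~\eqref{eq:bvs} can be deleted in that convention as well.

We know of no earlier improvement of~\eqref{eq:bvs}. The upper bound in~\eqref{eq:sandwich} is the classical mean-field bound of Thompson~\cite{Th} (see also~\cite{Pe}), and our contribution there is the lower bound. Exchangeable pairs give the rate $N^{-1/2}$ for the Curie-Weiss model~\cite{Ch}. Lattice models of high dimension or long range were compared with mean-field theory in~\cite{BKLS} and, by means of infrared bounds, in~\cite{BC,BCC}. For general interactions, the works~\cite{BM,JKM} control the free energy, while~\cite{DM} describes the fluctuations of the total magnetization on approximately regular graphs.

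The error at site $i$ is at most the variance of $X_i$, so the central object is the covariance matrix $\chi_{ij} = \Cov(\sigma_i,\sigma_j)$. Both the GHS inequality~\cite{GHS} and the Lee-Yang argument of~\cite{BvS} give $\sum_j \chi_{ij} \le m_i/\hat\bh$. This has the right order near a mean-field critical point, where $m_i$ is of order $\hat\bh^{1/3}$, but it is wasteful when $m_i$ is larger. The next result removes this loss. Here and below, $\|\cdot\|$ is the operator norm on $\ell^2$.

\begin{theorem}\label{thm:cov} There is an absolute constant $C$ such that, whenever $\bh > 0$,
\[ \|\chi\| \le C\left(\frac{1}{\hat\bh^{2/3}} + \frac{\|\bJ\|_{1,\infty}}{\hat\bh^2}\right). \]
\end{theorem}

The exponent $2/3$ is that of the critical isotherm in dimensions $d > 4$~\cite{AF}. Recently, Pei~\cite{Pei} used a bound $m_i \le Ch^{1/3}$ to control $\chi$ at and near the tree uniqueness threshold. Theorem~\ref{thm:cov} makes no assumption on the temperature or on the size of $m_i$. Its proof uses~\eqref{eq:sandwich} to show that the linearized mean-field equation is stable at the sites where $m_i \gg \delta$. At the other sites, the bound $m_i/\hat\bh$ is already good enough.

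In Section~\ref{sec:sandwich}, we remove one spin from the system and obtain Theorem~\ref{thm:sandwich} from a concavity property of the remaining ones. Section~\ref{sec:cov} proves Theorem~\ref{thm:cov}. Section~\ref{sec:main} completes the upper bound in Theorem~\ref{thm:main} and constructs matching examples. The applications are in Section~\ref{sec:applications}. There we show in particular that $\bm$ is guaranteed to be close to the \emph{solution} of~\eqref{eq:mf} when $h \gg \eps^{3/4}$, and in general only then, although the equation itself becomes accurate as soon as $h \gg \eps$.

\section{Proof of Theorem~\ref{thm:sandwich}}\label{sec:sandwich}
Inequalities between vectors or matrices are entrywise, $\bJ_i$ is the $i$-th column of $\bJ$, and $c, C$ are positive absolute constants that may change from line to line. We write $\bm(\bh)$ and $\chi(\bh)$ when the field varies.

We use two classical facts. The Griffiths inequalities~\cite{Gr,KS} state that for $\bh \ge 0$ the expectation of any product of spins is non-negative and non-decreasing in each coupling and each field. The FKG inequality~\cite{FKG} states that for any real $\bh$ two non-decreasing functions of $\sigma$ have non-negative covariance. In particular, $\chi \ge 0$ and $\bm$ is non-decreasing in $\bh$. We also need a form of the GHS inequality in which one field may have both signs. The proof is the replica argument of Ellis and Monroe~\cite{EM} (see also~\cite{Le}), which we include for completeness.

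\begin{lemma}\label{lem:ghs} If $|h_j'| \le h_j$ for all $j$, then $\chi(\bh) \le \chi(\bh')$.
\end{lemma}
\begin{proof} Take independent samples $\sigma^1,\sigma^2$ with field $\bh$ and $\sigma^3,\sigma^4$ with field $\bh'$, and set
\begin{align*}
\omega^1 &= \tfrac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4), & \omega^2 &= \tfrac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),\\
\omega^3 &= \tfrac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4), & \omega^4 &= \tfrac12(-\sigma^1+\sigma^2+\sigma^3-\sigma^4).
\end{align*}
This transformation is orthogonal, so the joint Gibbs weight is
\[ \exp\Bigl(\frac12\sum_{l=1}^4\sum_{jk}J_{jk}\omega^l_j\omega^l_k + (\bh+\bh')^\intercal\omega^1 + (\bh-\bh')^\intercal\omega^2\Bigr), \]
a power series with non-negative coefficients. At each site, $(\omega^1_j,\dots,\omega^4_j)$ ranges over the eight vectors $\pm 2e_l$ and the eight vectors in $\{-1,1\}^4$ whose entries have product $1$. Every monomial has a non-negative sum over each of these two sets. Hence every monomial in the $\omega^l_j$ has non-negative expectation. Since $\sigma^1-\sigma^2 = \omega^3-\omega^4$ and $\sigma^3-\sigma^4 = \omega^3+\omega^4$, we get
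\[ \chi_{jk}(\bh') - \chi_{jk}(\bh) = \mean{\omega^3_j\omega^4_k + \omega^4_j\omega^3_k} \ge 0. \qedhere \]
\end{proof}

In particular, $t \mapsto \bm(t\bh)$ is concave on $[0,\infty)$ when $\bh \ge 0$. It vanishes at $t = 0$, so
\begin{equation}\label{eq:ray} \bm(t\bh) \ge t\,\bm(\bh), \qquad 0 \le t \le 1. \end{equation}

Now let $\bh > 0$, fix a site $i$, and put $u_i = \artanh m_i$. The \emph{cavity system} is obtained by deleting the spin $i$. Let $\phi(t)$ be the expectation of $X_i$ in the cavity system with field $\bh + t\bJ_i$. Then $\phi'(t)$ is the corresponding variance, and the numbers
\[ \Psi = \frac12\int_{-1}^1\phi(t)\,dt, \qquad a = \frac{\phi(1)+\phi(-1)}{2}, \qquad b = \frac{\phi(1)-\phi(-1)}{2} \]
do not depend on $h_i$. Conditioning on $\sigma_i = \pm1$ produces the cavity system with field $\bh \pm \bJ_i$, which gives the identities
\begin{equation}\label{eq:cavity} u_i = h_i + \Psi, \qquad (\bJ\bm)_i = a + m_ib, \qquad \Cov(\sigma_i,X_i) = (1-m_i^2)\,b. \end{equation}

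\begin{lemma}\label{lem:cavity} We have $\max\{0,a\} \le \Psi \le (\bJ\bm)_i$ and $\phi'(1) \le b \le \delta\Psi$. Moreover, $u_i(\bh/2) \ge u_i(\bh)/2$ and
\begin{equation}\label{eq:rowsum} \sum_k\chi_{ik} \le \frac{u_i}{\hat\bh\cosh^2u_i} \le \frac{m_i}{\hat\bh}. \end{equation}
\end{lemma}
\begin{proof} Let $F$ be the logarithm of the partition function of the cavity system as a function of the field, and define
\[ G(\bff,\bg) = \tfrac12\bigl(F(\bff+\bg) - F(\bff-\bg)\bigr), \qquad \bff,\bg \ge 0. \]
Since $F$ is even, $G$ is symmetric and vanishes if either argument is zero. The FKG inequality gives $\nabla_\bff G \ge 0$, so $G \ge 0$. By Lemma~\ref{lem:ghs}, the Hessian of $G$ in $\bff$ has non-positive entries. Thus $G$ is concave along rays in each argument separately, and
\begin{equation}\label{eq:concave} \bff^\intercal\nabla_\bff G \le G, \qquad \bg^\intercal\nabla_\bg G \le G \le \bg^\intercal\nabla_\bg G(\bff,0). \end{equation}
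At the point $(\bff,\bg) = (\bh,\bJ_i)$, we have $G = \Psi$, $\bJ_i^\intercal\nabla_\bg G = a$, and $\bJ_i^\intercal\nabla_\bff G = b$. The second part of~\eqref{eq:concave} therefore reads $a \le \Psi \le \phi(0)$, and $\phi(0) \le (\bJ\bm)_i$ by the Griffiths inequalities. Since $\bJ_i \le \delta\bh$, the first part gives $b \le \delta\,\bh^\intercal\nabla_\bff G \le \delta\Psi$. Lemma~\ref{lem:ghs} shows that $\phi'(t) \ge \phi'(1)$ for $|t| \le 1$, whence $b \ge \phi'(1)$.

Finally, $u_i(t\bh) = th_i + G(t\bh,\bJ_i)$ is concave in $t \ge 0$ and vanishes at $0$. It follows that $u_i(\bh/2) \ge u_i(\bh)/2$ and
\[ \hat\bh\sum_k\chi_{ik} \le (\chi\bh)_i = \frac{\bh^\intercal\nabla u_i}{\cosh^2u_i} \le \frac{u_i}{\cosh^2u_i} \le m_i. \qedhere \]
\end{proof}

Combining the lemma with~\eqref{eq:cavity}, we obtain
\begin{equation}\label{eq:twosided} u_i - h_i \le (\bJ\bm)_i \le (1+\delta m_i)(u_i - h_i), \end{equation}
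which is~\eqref{eq:sandwich}. To estimate the error $R_i = \tanh(h_i + (\bJ\bm)_i) - m_i$, we write
\begin{equation}\label{eq:r} R_i = \tanh(u_i + r_i) - \tanh u_i, \qquad r_i = m_ib - (\Psi - a) \in [0, m_ib]. \end{equation}
As $\tanh$ is concave on $[0,\infty)$, this yields
\begin{equation}\label{eq:R} 0 \le R_i \le \frac{m_ib}{\cosh^2u_i} \le \delta\,\frac{u_i\tanh u_i}{\cosh^2u_i} \le c_*\delta. \end{equation}
For later use, we note that the first upper bound in~\eqref{eq:R} and the last identity in~\eqref{eq:cavity} also imply
\begin{equation}\label{eq:var} R_i \le \Cov(\sigma_i,X_i) = \Cov(\tanh(h_i+X_i),X_i) \le \Var X_i = \bJ_i^\intercal\chi\bJ_i. \end{equation}

To see that $c_*$ is optimal, let $i$ be the center of a star with $n$ leaves, constant field $h$, and couplings $\eps = \delta h$. Fix $\delta, y > 0$ and let $h \to 0$ with $n\eps h \to y$. Then $\phi(t) = n\eps\tanh(h+t\eps) \to y(1+\delta t)$ uniformly on $[-1,1]$, so
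\[ R_i \to \tanh(y + \delta y\tanh y) - \tanh y. \]
Dividing by $\delta$ and letting $\delta \to 0$ gives $y\tanh y/\cosh^2y$. This finishes the proof of Theorem~\ref{thm:sandwich}.

\section{Proof of Theorem~\ref{thm:cov}}\label{sec:cov}
We may assume that $\bJ \ne 0$, and in this section we write $\eps = \|\bJ\|_{1,\infty}$, $h = \hat\bh$, and $\delta = \eps/h$. Formally differentiating~\eqref{eq:mf} suggests that $\chi_{ik}\cosh^2u_i = \delta_{ik} + (\bJ\chi)_{ik}$. The next lemma is a one-sided substitute for this equation, with $\cosh^2u_i$ replaced by the entries of the diagonal matrix
\[ D = D(\bh), \qquad D_i = 1 + \tfrac49u_i^2. \]
What matters about the coefficient $4/9$ is that it exceeds the coefficient $1/3$ in the inequality $u/\tanh u \le 1 + u^2/3$.

\begin{lemma}\label{lem:response} We have $\chi \le I + \bJ\chi$ and
\begin{equation}\label{eq:response} D\chi \le I + \bJ\chi + C\delta^2\,\bJ\chi(\bh/2). \end{equation}
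\end{lemma}
\begin{proof} On the diagonal, both claims follow from $\chi_{ii} \le D_i\chi_{ii} = D_i/\cosh^2u_i \le 1$. For $k \ne i$, put $Y = h_i + X_i$, so that
\[ \chi_{ik} = \Cov(\tanh Y,\sigma_k), \qquad (\bJ\chi)_{ik} = \Cov(Y,\sigma_k). \]
The first claim is the FKG inequality for $Y - \tanh Y$ and $\sigma_k$.

For the second, let $\xi = 2u_i/3$ and $\lambda = 1/(2\delta)$. Since $D_i = 1+\xi^2 \le \cosh^2\xi$, considering $y \ge \xi$ and $y \le \xi$ separately shows that
\[ \frac{D_i}{\cosh^2y} \le 1 + \xi^2e^{-\lambda(y-\xi)} \]
for all real $y$. Hence $y - \lambda^{-1}\xi^2e^{-\lambda(y-\xi)} - D_i\tanh y$ is non-decreasing, and the FKG inequality gives
\begin{equation}\label{eq:fkg} D_i\chi_{ik} \le (\bJ\chi)_{ik} - \lambda^{-1}\xi^2e^{\lambda\xi}\Cov(e^{-\lambda Y},\sigma_k). \end{equation}
Tilting the Gibbs measure by $e^{-tY}$ changes the field to $\bh - t\bJ_i$, and $\bh - t\bJ_i \ge (1-t\delta)\bh \ge \bh/2$ for $0 \le t \le \lambda$. By Lemma~\ref{lem:ghs},
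\[ -\frac{\Cov(e^{-\lambda Y},\sigma_k)}{\mean{e^{-\lambda Y}}} = m_k(\bh) - m_k(\bh-\lambda\bJ_i) = \int_0^\lambda\bigl(\bJ\chi(\bh-t\bJ_i)\bigr)_{ik}\,dt \le \lambda\bigl(\bJ\chi(\bh/2)\bigr)_{ik}. \]
By~\eqref{eq:ray} and~\eqref{eq:twosided},
\[ -\log\mean{e^{-\lambda Y}} = \lambda h_i + \int_0^\lambda\bJ_i^\intercal\bm(\bh-t\bJ_i)\,dt \ge \lambda h_i + (\bJ\bm)_i\int_0^\lambda(1-t\delta)\,dt \ge \frac34\lambda u_i. \]
So the last term in~\eqref{eq:fkg} is at most $(\bJ\chi(\bh/2))_{ik}$ times
\[ \xi^2e^{\lambda(\xi-3u_i/4)} = \tfrac49u_i^2e^{-u_i/(24\delta)} \le C\delta^2. \qedhere \]
\end{proof}

Let $\Lambda(\bh)$ be the largest eigenvalue of $A = D^{1/2}\chi D^{1/2}$. Since $D_i \ge 1$, we have $\|\chi\| \le \Lambda(\bh)$. The second lemma relates $\Lambda(\bh)$ to its value at half the field.

\begin{lemma}\label{lem:cubic} We have $\Lambda(\bh) \le 1/h$. If $\delta \le 1$, then also
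\[ h^2\Lambda(\bh)^3 \le C\bigl(1 + \delta^2\Lambda(\bh/2)\bigr). \]
\end{lemma}
\begin{proof} Write $\Lambda = \Lambda(\bh)$. The entries of $A$ are non-negative, so there is a unit vector $\psi \ge 0$ with $A\psi = \Lambda\psi$. We bound $Q = \sum_i\psi_i^2m_i^2$ from both sides.

Since $D_iu_i \le \sinh u_i\cosh u_i$, the bound~\eqref{eq:rowsum} gives $D_i\sum_k\chi_{ik} \le m_i/h$. Using $2x_ix_k \le x_i^2+x_k^2$ with $\bx = D^{1/2}\psi$, we find
\begin{equation}\label{eq:Qlower} \Lambda = \bx^\intercal\chi\bx \le \sum_iD_i\psi_i^2\sum_k\chi_{ik} \le \frac1h\sum_i\psi_i^2m_i \le \frac{\sqrt Q}{h}. \end{equation}
In particular, $\Lambda \le 1/h$.

Now let $\delta \le 1$. The inequality $2x_ix_k \le x_i^2m_k/m_i + x_k^2m_i/m_k$ shows that
\begin{equation}\label{eq:ground} \bx^\intercal\bJ\bx \le \sum_i\frac{(\bJ\bm)_i}{m_i}\,x_i^2 \end{equation}
for every real vector $\bx$. By~\eqref{eq:twosided},
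\begin{equation}\label{eq:ratio} \frac{(\bJ\bm)_i}{m_i} \le \frac{u_i}{m_i} + \delta u_i \le 1 + \frac{u_i^2}{3} + \delta u_i \le D_i - \frac{u_i^2}{18} + 5\delta^2. \end{equation}
We also have $u_i^2/D_i \ge m_i^2/2$, because $u_i \ge m_i$. Thus the matrix $W = D^{-1/2}\bJ D^{-1/2}$ satisfies
\[ \psi^\intercal W\psi \le 1 - \frac{Q}{36} + 5\delta^2, \qquad \|W\| \le 1 + 5\delta^2 \le 6, \]
where we used that the norm of a symmetric matrix with non-negative entries is its largest eigenvalue.

Put $A' = D^{1/2}\chi(\bh/2)D^{1/2}$. Lemma~\ref{lem:ghs} gives $0 \le A \le A'$, and Lemma~\ref{lem:cavity} gives $D(\bh) \le 4D(\bh/2)$. Therefore $\Lambda \le \|A'\| \le 4\Lambda(\bh/2)$. Multiplying~\eqref{eq:response} by $D^{-1/2}$ on the left and $D^{1/2}$ on the right yields $A \le I + WA + C\delta^2WA'$. We test this against $\psi \ge 0$ and obtain
\[ \Lambda \le 1 + \Lambda\Bigl(1 - \frac{Q}{36} + 5\delta^2\Bigr) + C\delta^2\Lambda(\bh/2). \]
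Hence $Q\Lambda \le C(1+\delta^2\Lambda(\bh/2))$, and $Q \ge h^2\Lambda^2$ by~\eqref{eq:Qlower}.
\end{proof}

It remains to apply Lemma~\ref{lem:cubic} along the fields $2^{-n}\bh$. Set
\[ B(s) = s^{-2/3} + \eps s^{-2}, \qquad s_n = 2^{-n}h, \qquad z_n = \frac{\Lambda(2^{-n}\bh)}{B(s_n)}, \qquad n \ge 0. \]
The first bound of the lemma gives $z_n \le s_n/\eps$. So $z = \sup_nz_n$ is finite, and $z_n \le 1$ when $s_n \le \eps$. When $s_n > \eps$, we use the second bound together with
\[ s^2B(s)^3 \ge 1, \qquad s^2B(s)^2 \ge (\eps/s)^2, \qquad B(s/2) \le 4B(s) \]
to get $z_n^3 \le C(1+z_{n+1})$. Altogether $z^3 \le C(1+z)$, so $z$ is bounded by an absolute constant. Since $\|\chi\| \le z_0B(h)$, Theorem~\ref{thm:cov} follows.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We begin with the upper bound. Fix a system of type $(\eps,\beta,h)$ and a site $i$, and suppose first that $h \le 1$. The first two entries of $\Phi$ are covered by $R_i \le 1$ and Theorem~\ref{thm:sandwich}. By~\eqref{eq:var},
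\begin{equation}\label{eq:Rchi} R_i \le \beta\eps\|\chi\|, \end{equation}
so Theorem~\ref{thm:cov} gives the third entry. If $\beta < 1$, summing the rows of $\chi \le I + \bJ\chi$ shows that
\begin{equation}\label{eq:hightemp} \|\chi\| \le \max_j\sum_k\chi_{jk} \le \frac{1}{1-\beta}, \end{equation}
which gives the fourth.

For the fifth entry we may assume that $\beta \le 2$. We compare with the constant field $g = \eps^{3/4}$; an auxiliary field of this kind is also used in~\cite{Pei}. Let $\mu$ be the largest magnetization in the field $g$. By~\eqref{eq:twosided}, $\mu + \mu^3/3 \le g + \beta\mu$, so $\mu^2 \le C(\sqrt\eps + (\beta-1)_+)$. Indicating the field by a subscript, we conclude from~\eqref{eq:var}, Lemma~\ref{lem:ghs}, the Griffiths inequalities, and~\eqref{eq:rowsum} that
\[ R_i \le \Var_\bh X_i \le \mean{X_i^2}_0 \le \mean{X_i^2}_g \le \frac{\beta\eps\mu}{g} + \beta^2\mu^2 \le C\bigl(\sqrt\eps + (\beta-1)_+\bigr). \]

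Next let $h > 1$ and $s = \sum_jJ_{ij}$. Deleting the couplings that do not involve $i$ and lowering the fields to $h$ can only decrease $\Psi$, by the Griffiths inequalities. Hence
\[ e^{-2\Psi} \le \prod_jw_j, \qquad w_j = \frac{x_j+y}{1+x_jy}, \qquad x_j = e^{-2J_{ij}}, \qquad y = e^{-2h}. \]
One checks that $0 \le w_j - x_j \le 2y(1-w_j)/(1-y)$. Using $\tanh'(t) \le 4e^{-2t}$ and telescoping, we get
\[ R_i \le \tanh(h_i+s) - \tanh(h_i+\Psi) \le 2y\Bigl(\prod_jw_j - \prod_jx_j\Bigr) \le \frac{4y^2}{1-y}\sum_j(1-w_j)\prod_{k<j}w_k \le \frac{4y^2}{1-y}. \]
This settles the case $\eps \ge 1$. If $\eps \le 1$ and $h \le 2$, the claim follows from the bound for type $(\eps,\beta,1)$. If $\eps \le 1$ and $h \ge 2$, all fields of the cavity system are at least $h-1 \ge 1$ for $|t| \le 1$. Since $u/\cosh^2u$ decreases on $[1,\infty)$, the bound~\eqref{eq:rowsum} gives $\phi'(t) \le \eps s/\cosh^2(h-1)$. We also have $\phi(t) \ge s\tanh 1 \ge s/2$. Thus~\eqref{eq:R} yields
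\[ R_i \le \frac{\eps s}{\cosh^2(h-1)\cosh^2(h+s/2)} \le C\eps se^{-s}e^{-4h} \le C\eps\min\{1,\beta\}e^{-4h}, \]
and the upper bound is proved.

For the lower bound we may assume that $\eps \le 1$, because $\Phi(\eps,\beta,h) = \Phi(1,\beta,h)$ for $1 \le \eps \le \beta$. Each example has a distinguished spin $0$ with field $h+1$, and all other spins have field $h$. The next lemma shows that this spin detects the fluctuations of $X_0$.

\begin{lemma}\label{lem:probe} If $h_0 = h+1$ and the function $\phi$ of the site $0$ satisfies $\phi(1) \le 1$, then
\[ R_0 \ge ce^{-2h}\min\{1,\phi'(1)\}. \]
\end{lemma}
\begin{proof} By~\eqref{eq:r}, we have $r_0 = b\tanh(h_0+\Psi) - (\Psi-a)$, where $a$, $b$, and $\Psi$ do not depend on $h_0$ and $0 \le \Psi \le \phi(1) \le 1$. This expression is non-negative for $h_0 = 1/2$. For $h_0 = h+1$ it is therefore at least
\[ b\bigl(\tanh(1+\Psi) - \tanh(\tfrac12+\Psi)\bigr) \ge cb \ge c\phi'(1). \]
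Since $u_0 \le h+2$, we have $R_0 \ge \min\{1,r_0\}/\cosh^2(h+3)$.
\end{proof}

We first couple the spin $0$ with strength $\eps$ to $\lfloor\min\{1,\beta\}/\eps\rfloor$ otherwise free spins. Then $\phi(1) \le 1$ and $\phi'(1) \ge c\eps\min\{1,\beta\}e^{-2h}$. Lemma~\ref{lem:probe} gives $\cE \ge c\eps\min\{1,\beta\}e^{-4h}$, which is the required bound if $h > 1$ or $\beta \le 1/2$.

In the remaining cases, we replace the free spins by Curie-Weiss systems. Let $\mathrm{CW}(n,\kappa,g)$ denote the system of $n \ge 2$ spins with couplings $\kappa/n$ and constant field $g \ge 0$, and let $M = n^{-1}\sum_j\sigma_j$.

\begin{lemma}\label{lem:cw} In $\mathrm{CW}(n,\kappa,g)$ with $\kappa > 1$, we have $\mean{M^2} \ge 1 - 1/\kappa$. If instead $0 \le \kappa \le 1$ and $g \le 2$, then
\[ \Var M \ge \frac{c}{n(1-\kappa+\mean{M^2})}. \]
\end{lemma}
\begin{proof} The case $\kappa = 0$ is immediate. For $\kappa > 0$ we use the Hubbard-Stratonovich variable $x = \kappa M + \sqrt{\kappa/n}\,\gamma$, where $\gamma$ is an independent standard Gaussian. Its density is proportional to $e^{-nU}$ with $U(x) = x^2/(2\kappa) - \log\cosh(x+g)$. Given $x$, the spins are independent with mean $\tanh(x+g)$. So $q = \mean{\sigma_1\sigma_2} = \mean{\tanh^2(x+g)}$, and $0 \le q \le \mean{M^2}$. Integration by parts gives
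\[ \Cov(x,nU'(x)) = 1, \qquad \Var(nU'(x)) = n\mean{U''(x)} = n(1/\kappa - 1 + q). \]
The second identity shows that $q \ge 1 - 1/\kappa$. Since $\Var x = \kappa^2\Var M + \kappa/n$, the Cauchy-Schwarz inequality yields $1 \le (\kappa n\Var M + 1)(1-\kappa+\kappa q)$, that is,
\[ (1-\kappa+\kappa q)\,n\Var M \ge 1-q. \]
If $\kappa \le 1$ and $g \le 2$, the local fields are bounded by $3$, so $\sigma_1 \ne \sigma_2$ with probability at least $c$. This means that $1-q \ge c$.
\end{proof}

From now on, let $h \le 1$ and $\beta \ge 1/2$. Set $n = \lceil 2/\eps\rceil \le 3/\eps$ and $g = h + 1/(2n) \le h+\eps$. Given $0 \le \kappa \le \min\{\beta,2\}$, let $\mu$ and $v$ be the mean and variance of $M$ in $\mathrm{CW}(n,\kappa,g)$. We take $k = \lfloor\min\{2\beta,1/\mu\}\rfloor \ge 1$ disjoint copies of $\mathrm{CW}(n,\kappa,h)$ and couple the spin $0$ to all their spins with strength $1/(2n)$. The row sums of $\bJ$ are $k/2$ and $\kappa(1-1/n)+1/(2n)$, so this system has type $(\eps,\beta,h)$. Since $\phi(1) = k\mu/2 \le 1$ and $\phi'(1) = kv/4$, Lemma~\ref{lem:probe} gives
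\begin{equation}\label{eq:blocks} \cE \ge c\min\{1,\ \beta v,\ v/\mu\}. \end{equation}
We use this with two choices of $\kappa$.

The first choice is $\kappa = 1-\tau$ with $\tau = \max\{1-\beta,\,h^{2/3},\,\sqrt\eps\} \le 1$. Then $g \le 2\tau^{3/2}$. By~\eqref{eq:twosided} we have $\mu \le g/\tau \le 2\sqrt\tau$, and by~\eqref{eq:hightemp} we have $v \le 1/(n\tau) \le \tau$. Thus $\mean{M^2} \le 5\tau$, and Lemma~\ref{lem:cw} gives $v \ge c\eps/\tau$ and $v/\mu \ge c\eps/g$. Therefore
\begin{equation}\label{eq:L1} \cE \ge cL_1, \qquad L_1 = \min\left\{1,\ \frac{\eps}{h},\ \frac{\beta\eps}{\tau}\right\}. \end{equation}

For the second choice, suppose that $\beta > 1$ and put
\[ S = \min\left\{1 - \frac{1}{\min\{\beta,2\}},\ \frac{1}{2n^2g^2}\right\} \ge c\min\left\{1,\ \beta-1,\ \frac{\eps^2}{h^2}\right\}. \]
We claim that $\cE \ge c\min\{1,\eps/h,\beta S\}$. If $S \le 1/n$, this is contained in~\eqref{eq:L1}. Otherwise, we note that the second moment of $M$ in $\mathrm{CW}(n,\kappa,0)$ is continuous in $\kappa$, equals $1/n$ at $\kappa = 0$, and is at least $S$ at $\kappa = \min\{\beta,2\}$ by Lemma~\ref{lem:cw}. We choose $\kappa$ so that it equals $S$. In the field $g$, Lemma~\ref{lem:ghs} then gives $\mu \le ngS$, and the Griffiths inequalities give $\mean{M^2} \ge S$. Hence
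\[ v \ge S - n^2g^2S^2 \ge S/2, \qquad v/\mu \ge 1/(2ng) \ge c\min\{1,\eps/h\}, \]
and the claim follows from~\eqref{eq:blocks}. In particular,
\[ \cE \ge cL_2, \qquad L_2 = \min\left\{1,\ \frac{\eps}{h},\ \beta-1,\ \frac{\beta\eps^2}{h^2}\right\}. \]

It remains to compare $L_1$ and $L_2$ with $\Phi$. If $h \ge \eps^{3/4}$, then $\eps^2/h^2 \le \eps/h^{2/3}$ and $\tau = \max\{1-\beta,h^{2/3}\}$, so $\Phi \le 2L_1$. If $h < \eps^{3/4}$ and $\beta-1 \le \sqrt\eps$, then $\tau = \max\{1-\beta,\sqrt\eps\}$ and the last entry of $\Phi$ is at most $4\beta\sqrt\eps$, so $\Phi \le 4L_1$. If $h < \eps^{3/4}$ and $\beta-1 > \sqrt\eps$, then $\Phi \le 2L_2$. This completes the proof of Theorem~\ref{thm:main}.

We add two remarks. First, the lower bound for $\beta = 2$ and~\eqref{eq:Rchi} show that Theorem~\ref{thm:cov} is optimal throughout the range $\eps \le h \le 1$. Second, for $\beta \ge 4$ the lower bound persists among systems with constant field. Take the example for $\beta/2$, lower $h_0$ to $h$, and couple the spin $0$ with strength $1/(\nu\ell)$ to every spin of a new system $\mathrm{CW}(\ell,2,h)$, where $\nu = \tanh(h+2\nu) > 1/2$. As $\ell \to \infty$, the average of the new spins converges to $\nu$ in probability~\cite[Ch.\,2]{FV}. They thus act as a unit field, and $R_0$ tends to its former value. For smaller $\beta$, we do not claim that $\Phi$ is optimal among constant fields.

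\section{Three applications}\label{sec:applications}
The first application compares $\bm$ with the solution of~\eqref{eq:mf}. Let $\bh > 0$. The iterates of the monotone map $\bx \mapsto \tanh(\bh+\bJ\bx)$, started from the all-ones vector, decrease to the largest solution $\bm^*$ (see~\cite{Ko} for the rate of convergence). Thompson's inequality implies by induction that $\bm \le \bm^*$.

\begin{theorem}\label{thm:solution} If $\bh > 0$, then
\[ \left(1 - \frac{\|\bJ\|_{1,\infty}}{\hat\bh^{4/3}}\right)\bm^* \le \bm \le \bm^*. \]
Conversely, for all $\eps, h \in (0,1]$ there is a system of type $(\eps,2,h)$ with constant field $h$ such that $\|\bm-\bm^*\|_\infty \ge c\min\{1,\eps/h^{4/3}\}$.
\end{theorem}
\begin{proof} The function $\rho(x) = x^{-1}\artanh x$ is convex on $(0,1)$, and
\begin{equation}\label{eq:rho} \rho'(m_i) = \frac{\sinh u_i\cosh u_i - u_i}{m_i^2} \ge \frac{2u_i^3}{3m_i^2} \ge \frac23u_i. \end{equation}
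Let $i$ maximize $m_i^*/m_i$. Then $(\bJ\bm^*)_i/m_i^* \le (\bJ\bm)_i/m_i$, so~\eqref{eq:twosided} gives
\[ \rho(m_i^*) - \frac{h_i}{m_i^*} \le \rho(m_i) - \frac{h_i}{m_i} + \delta u_i. \]
By convexity and~\eqref{eq:rho},
\begin{equation}\label{eq:compare} (m_i^*-m_i)\left(\frac{2u_i^3}{3m_i^2} + \frac{\hat\bh}{m_im_i^*}\right) \le \delta u_i. \end{equation}
For $\theta = 1 - m_i/m_i^*$, this implies $\theta(\frac23u_i^3+\hat\bh) \le \delta u_i^2$. Since $\frac23u_i^3 + \hat\bh \ge (3\hat\bh)^{1/3}u_i^2$, we get $\theta \le \delta\hat\bh^{-1/3}$, which is the first assertion.

For the converse, we show that a critical Curie-Weiss system has a large relative error, and then we amplify this error. Let $n = \lceil K\max\{\eps^{-1},h^{-4/3}\}\rceil$ with $K \ge 4$ to be chosen; until then, the constants do not depend on $K$. Consider $\mathrm{CW}(n,1,h)$, for which $\delta = 1/(nh) \le h^{1/3}/K$. The common values $\mu$ and $\mu^*$ of the entries of $\bm$ and $\bm^*$ satisfy
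\begin{equation}\label{eq:f} f(\mu^*) = h, \qquad f(\mu) = h - r_1, \qquad f(x) = \artanh x - (1-1/n)x. \end{equation}
Here $\mu^* \le \tanh 2$, and $x^3/3 \le f(x) \le Cx^3 + h^{2/3}x$ on $[0,\tanh 2]$. Together with the first assertion, this shows that $ch^{1/3} \le \mu \le \mu^* \le Ch^{1/3}$.

At $t = 1$, the cavity system of the site $1$ is $\mathrm{CW}(n-1,1-1/n,h+1/n)$. In this system, \eqref{eq:twosided} gives $\mean{M} \le Ch^{1/3}$, and then~\eqref{eq:rowsum} gives $\Var M \le Ch^{2/3}$. Lemmas~\ref{lem:cavity} and~\ref{lem:cw} yield
\[ b \ge \phi'(1) \ge \frac{c}{nh^{2/3}} = c\delta h^{1/3}. \]
To bound $\Psi - a$, we use the Lee-Yang theorem~\cite{LY}, in the spirit of~\cite{BvS}. It states that the partition function of a ferromagnet in a constant field $\zeta$ is a constant multiple of $\prod_l\sinh(\zeta-\mathrm{i}\vartheta_l)$ with real $\vartheta_l$. Its logarithmic derivative therefore has positive real part for $\operatorname{Re}\zeta > 0$, so $\phi$ is holomorphic with positive real part on $\operatorname{Re}t > -1/\delta$. Carath\'eodory's inequality on discs of radius $1/(2\delta)$ gives $|\phi''(t)| \le 16\delta^2\phi(t) \le C\delta^2h^{1/3}$ for $t \in [-1,1]$. The error bound for the trapezoidal rule then shows that $\Psi - a \le C\delta^2h^{1/3}$. By~\eqref{eq:r},
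\[ r_1 \ge c\delta h^{2/3} - C\delta^2h^{1/3} \ge (c - C/K)\,\delta h^{2/3}. \]
We fix $K$ so large that $C/K \le c/2$. Since $f' \le Ch^{2/3}$ on $[0,\mu^*]$, we obtain from~\eqref{eq:f} that $\mu^* - \mu \ge c\delta$. Hence
\[ \theta_0 = 1 - \frac{\mu}{\mu^*} \ge \frac{c}{nh^{4/3}} \ge c\min\{1,\eps/h^{4/3}\}. \]

Now let $x_\ell$ and $x_\ell^*$ be the orbits of $x_0 = \mu$ and $x_0^* = \mu^*$ under $T(x) = \tanh(h+\frac32x)$. As long as $x_\ell^* < 1/4$, we have $x_{\ell+1}^* \ge \frac75x_\ell^*$, so there is a first index $L$ with $x_L^* \ge 1/4$. The concavity of $T$ and the bound $T(x) \le h+\frac32x$ show that $\theta_\ell = 1 - x_\ell/x_\ell^*$ satisfies
\[ \theta_{\ell+1} \ge \frac{1-(x_{\ell+1}^*)^2}{1+h/x_\ell^*}\,\theta_\ell. \]
The product of these factors over $\ell < L$ is at least $c$, because $x_\ell^*$ grows at least geometrically from $x_0^* \ge ch$ and stays below $\tanh 2$ for $\ell \le L$. Thus $x_L^* - x_L \ge c\theta_0$.

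To realize this recursion, take an integer $p \ge 3$ and layers $V_0,\dots,V_L$ with $|V_\ell| = np^{L-\ell}$ and constant field $h$. The layer $V_0$ consists of $p^L$ copies of $\mathrm{CW}(n,1,h)$. For $\ell < L$, every spin of $V_\ell$ is coupled to every spin of $V_{\ell+1}$ with strength $3/(2|V_\ell|)$. This system has type $(\eps,2,h)$, and by symmetry $\bm$ and $\bm^*$ take constant values $y_\ell$ and $y_\ell^*$ on each layer. A spin in $V_\ell$ has total coupling $3/(2p)$ to the next layer. Conditioning on the spins outside $V_0$ therefore gives $y_0 \le \mu + o(1)$ as $p \to \infty$, and Thompson's inequality gives $y_{\ell+1} \le T(y_\ell) + o(1)$. On the other hand, $f(y_0^*) \ge h$ implies $y_0^* \ge \mu^*$, and $y_{\ell+1}^* \ge T(y_\ell^*)$. So $y_L^* - y_L \ge x_L^* - x_L - o(1)$, and it suffices to take $p$ large.
\end{proof}

The second application concerns regular interactions, for which the amplification just described cannot occur. Suppose that the field is a constant $h > 0$ and that all row sums of $\bJ$ equal $\beta$. Then every entry of $\bm^*$ is the positive solution of the Curie-Weiss equation $\mu^* = \tanh(h+\beta\mu^*)$. The site in~\eqref{eq:compare} is now the one with the smallest magnetization, so
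\[ 0 \le \mu^* - m_j \le \frac{3\|\bJ\|_{1,\infty}}{2h} \qquad \text{for all } j. \]
This holds in every volume and at every temperature, including the critical one. On any $d$-regular graph with couplings $\beta/d$, the magnetizations are thus within $3\beta/(2dh)$ of the Curie-Weiss value. For Kac interactions of range $\lambda^{-1}$ on a $d$-dimensional torus, whose couplings are of order $\beta\lambda^d$, the difference is $O(\beta\lambda^d/h)$.

Lastly, we ask how weak a field can be and still select the positive state. Suppose that the largest eigenvalue of $\bJ$ is at least $\alpha > 1$, and let $\mu_\alpha$ be the positive solution of $\mu_\alpha = \tanh(\alpha\mu_\alpha)$. By~\eqref{eq:ground} and~\eqref{eq:ratio}, there is a site $i$ with
\begin{equation}\label{eq:select} \rho(\mu_\alpha) = \alpha \le \rho(m_i) + \delta u_i \le 1 + \frac{u_i^2}{3} + \delta u_i. \end{equation}
For fixed $\alpha$, it follows that $\liminf_{N\to\infty}\max_im_i > 0$ whenever $\hat\bh/\|\bJ\|_{1,\infty}$ stays bounded away from zero. In~\cite{BvS}, this conclusion was reached under an equivalent low-temperature condition for $\hat\bh = \|\bJ\|_{1,\infty}^{1/2-\eta}$ with $\eta > 0$ and bounded $\|\bJ\|_{\infty,\infty}$. Combining the first inequality in~\eqref{eq:select} with~\eqref{eq:rho} gives the more precise bound
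\[ \max_im_i \ge \mu_\alpha - \frac{3\|\bJ\|_{1,\infty}}{2\hat\bh}. \]
In the Curie-Weiss model with $\beta > 1$, any field with $h \to 0$ and $Nh \to \infty$ therefore produces the full spontaneous magnetization $\mu_\beta$. This includes the fields $h = N^{-1+\eta}$ discussed at the end of~\cite{BvS}. The scale $N^{-1}$ cannot be lowered, because $\frac{d}{dh}\mean{M} = N\Var M \le N$ implies $\mean{M} \le Nh$.

\end{document}
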